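\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathbf T}
\newcommand{\A}{\mathbf A}
\newcommand{\G}{\mathbb G}
\newcommand{\dd}{\mathrm d}
\newcommand{\cb}[2]{\langle #1\,|\,#2\rangle}
\numberwithin{equation}{section}

\title[Curvature and holonomy of Finsler submersions]{The fundamental equations for arbitrary flagpoles and Hermann's theorem for Finsler submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
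We complete the fundamental equations of a pseudo-Finsler submersion found by Huber and Javaloyes. The Gauss equation is extended from vertical to arbitrary flagpoles. The resulting system determines the whole Chern curvature at horizontal flagpoles, and all of it but the horizontal block at vertical ones; examples show that these ranges cannot be enlarged. We also study totally geodesic fibers without the hypothesis of horizontal regularity. A family of Finsler metrics on compact fibers comes from such a submersion if and only if its unit cotangent bundles form a locally trivial bundle of manifolds with a contact form. The fibers need not be isometric, and if they are not compact, their geodesic flows need not be conjugate.
\end{abstract}
\maketitle

\section{Introduction}

O'Neill's equations \cite{ON} recover the curvature of the total space of a Riemannian submersion from the base, the fibers and two tensors $\T$ and $\A$. In Finsler geometry the curvature depends on a flagpole $v$, and so does the answer. \'Alvarez Paiva and Dur\'an \cite{AD} proved that the flag curvature of a horizontal flag is at most that of its projection, and Vit\'orio \cite{Vit} computed flag curvatures with horizontal flagpole (see also \cite{DV}). The most complete results known to us are those of Huber and Javaloyes \cite{HJ}. They obtained the Codazzi equations for every $v$, the Gauss equation for vertical $v$ and its dual for horizontal $v$. Their remaining equations involve the curvatures $R^\top$ and $R^\bot$ of the projected connections, which are left as unknowns. They also extended Hermann's theorem \cite{Her}, by which complete totally geodesic fibers are isometric, under an additional hypothesis called horizontal regularity. Our purpose is to prove the Gauss equation for all flagpoles, to close the system wherever it can be closed, and to find what Hermann's theorem and its converse by Vilms \cite{Vil} become without that hypothesis.

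We work with the anisotropic calculus of \cite{Jav19,Jav20}, which is recalled in Section \ref{s2}. In Section \ref{s3} we attach to each flagpole a non-homogeneous Lagrangian on the fiber, and compare its canonical connection \cite{MA,Buc} with the ambient one. Section \ref{s4} contains the Gauss equation for an arbitrary flagpole (Theorem \ref{gauss}) and the equations for all the mixed components (Theorem \ref{mixed}). Together with the dual Gauss equation of \cite{HJ}, they determine the whole curvature tensor when $v$ is horizontal, and everything but the horizontal block when $v$ is vertical (Theorem \ref{closed}). Theorem \ref{sharp} shows that the dual Gauss equation has no extension to other flagpoles, and that the mixed equations cannot be closed in general at oblique ones.

In Section \ref{s5} we read $\T^v_vv$ as the derivative of the energy along a symplectic connection, obtained by the coupling construction of \cite{GLS}. This leads to a necessary and sufficient condition for a family of compact Finsler manifolds to be the totally geodesic fibers of a Finsler submersion (Theorem \ref{hermann}). For complete reversible metrics, horizontal transport is an isometry up to an additive error, with a sharp constant (Theorem \ref{additive}). Theorems \ref{twistor} and \ref{escape} show that horizontal regularity cannot be deleted from \cite[Theorem 3]{HJ}, and that conjugacy of the geodesic flows can fail for complete non-compact fibers. Non-isometric deformations with conjugate geodesic flows are well known, for Zoll metrics since Weinstein \cite{Wei} and for Finsler metrics in \cite{AB,AASS,CS}. What is new here is that such deformations are exactly the families of compact totally geodesic fibers.

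\section{Pseudo-Finsler manifolds}\label{s2}

Let $L$ be a pseudo-Finsler metric on $\M$, defined on an open conic subset of $T\M\setminus0$ whose elements are called admissible. We denote by $g$ its fundamental tensor, by $\dot\partial$ the fiber derivative and by $C=\frac12\dot\partial g$ the Cartan tensor, and we put $g(C^\sharp(e,h),c)=C(e,h,c)$. Tensors are evaluated at an admissible $v\in T_p\M$, usually omitted from the notation. Recall that $C(v,\cdot,\cdot)=0$. The metric is Finsler if it is defined on $T\M\setminus0$ and $g$ is positive definite, and then we write $F=\sqrt L$.

Let $\nabla$ be the Chern connection, $R$ its curvature and $P(e,h,c)=\frac{\dd}{\dd t}\big|_{0}\nabla^{v+tc}_eH$ its fiber derivative, where $H$ extends $h$. An admissible extension $V$ of $v$ gives a torsion-free affine connection $\nabla^V$, with curvature $R^V$. By \cite{Jav19} and \cite[Prop. 2.5]{Jav20},
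\begin{align}
(\nabla^V_eg_V)(c,d)&=2C(c,d,\nabla^v_eV),\label{compat}\\
R(e,h)c&=R^V(e,h)c-P(h,c,\nabla^v_eV)+P(e,c,\nabla^v_hV).\label{RV}
\end{align}
One can always choose $V$ with $\nabla^vV=0$ at $p$. Then $R=R^V$ at $p$, and the covariant derivative at $v$ of an anisotropic tensor is the $\nabla^V$-derivative of its evaluation on $V$. In particular, $R$ satisfies the first Bianchi identity. We will write
\begin{gather*}
R(e,h,c,d)=g(R(e,h)c,d),\qquad \rho(e,h)=R(e,h)v,\qquad Je=\rho(e,v),\\
\cb{e,h}{c,d}=C(\rho(e,h),c,d).
\end{gather*}
The next identities are classical (see \cite[Chapter 3]{BCS}).

\begin{lemma}
The Jacobi operator $J$ is self-adjoint, and
\begin{align}
R(e,h,c,d)+R(e,h,d,c)&=-2\cb{e,h}{c,d},\label{skew}\\
R(e,h,c,d)-R(c,d,e,h)&=\cb{c,d}{e,h}-\cb{e,h}{c,d}+\cb{e,d}{h,c}\notag\\
&\quad+\cb{h,c}{e,d}-\cb{e,c}{h,d}-\cb{h,d}{e,c}.\label{pair}
\end{align}
\end{lemma}
\begin{proof}
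For \eqref{skew}, differentiate \eqref{compat} with $\nabla^vV=0$ at $p$ and antisymmetrize. For \eqref{pair}, add the Bianchi identities for the four cyclic permutations of $(e,c,h,d)$ and use \eqref{skew}. Self-adjointness follows by taking $h=c=v$.
\end{proof}

\section{Pseudo-Finsler submersions and the geometry of their fibers}\label{s3}

Let $\sigma\colon(\M,L)\to(\B,\tilde L)$ be a surjective submersion with fibers $\F_q$ and vertical bundle $\V=\ker\dd\sigma$. A tilde marks projections and objects of the base. An admissible $v$ is \emph{horizontal} if $g_v(v,\V)=0$, and \emph{oblique} if it is neither horizontal nor vertical. The submersion is \emph{pseudo-Finsler} if its fibers are non-degenerate and $L(v)=\tilde L(\tilde v)$ for horizontal $v$. As in \cite{HJ}, we assume that $\V$ is $g_v$-non-degenerate for every admissible $v$. Thus each vector splits as $e=e^\top+e^\bot$, with $e^\top$ vertical and $e^\bot$ $g_v$-orthogonal to $\V$, or \emph{$g_v$-horizontal}. In Sections \ref{s3} and \ref{s4}, the vectors $s,u,w$ are vertical, $x,y,z$ are $g_v$-horizontal and $c,d,e,h$ are arbitrary.

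The O'Neill tensors are $\T_e=\chi_{e^\top}$ and $\A_e=\chi_{e^\bot}$, where $\chi_e$ is a skew-adjoint operator which exchanges the two summands. For $W$ vertical, $Z$ $g_V$-horizontal and $E$ projectable, with values $w,z,e$ at $p$,
\begin{equation}\label{chi}
\begin{gathered}
(\nabla^v_eW)^\bot=\chi_ew,\qquad (\nabla^v_wE)^\bot=\chi_ew,\\
(\nabla^v_eZ)^\top=\chi_ez-2C^\sharp(z,\nabla^v_eV)^\top
\end{gathered}
\end{equation}
(see \cite[Lemma 6 and Prop. 2]{HJ}). The second identity follows from the first because $[W,E]$ is vertical.

The metric of a fiber only knows the values of $L$ on vertical vectors. To treat other flagpoles we translate it.

\begin{definition}
Let $v\in T_p\M$ be admissible and let $\F$ be the fiber through $p$. Let $X$ be a vector field along $\F$, defined near $p$, with $\dd\sigma(X)\equiv\tilde v$. The \emph{fiber Lagrangian} is the function $\Lambda(u)=L(X+u)$, defined near $\hat v=v-X_p$ in $T\F$.
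\end{definition}

We take $X=0$ if $v$ is vertical, and the local horizontal extension of $v$ if $v$ is horizontal. For a Finsler metric we always take the horizontal lift of $\tilde v$, so that $\Lambda$ is canonical. For a conic metric this lift may not exist, but the results stated for arbitrary flagpoles hold with any $X$.

In coordinates $(y^i,u^i)$ on $T\F$, the Hessian $\hat g_{ij}=\frac12\Lambda_{u^iu^j}$ is the restriction of $g_{X+u}$ to $\F$, so it is non-degenerate. The Euler--Lagrange vector field $\G=u^k\partial_k-2G^k\partial_{u^k}$ is given by $4\hat g_{il}G^l=\Lambda_{u^iy^k}u^k-\Lambda_{y^i}$, and $N^i_j=\partial G^i/\partial u^j$ is the canonical nonlinear connection of $\Lambda$ \cite{MA}. Differentiating the equation for $G$ yields the formula of \cite{Buc},
\begin{equation}\label{N}
\hat g_{il}N^l_j=\tfrac14(\Lambda_{u^iy^j}-\Lambda_{u^jy^i})+\tfrac12\G(\hat g_{ij}).
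\end{equation}

A vector field $U$ on $\F$ is \emph{parallel at $p$} if $\partial_jU^i+N^i_j(U)=0$ there. Take such a field with $U_p=\hat v$. We define $\hat\nabla^{\hat v}$ as the Levi-Civita connection of $g_{X+U}|_\F$ at $p$; it depends only on $\hat v$. Letting $\hat v$ vary, we get an anisotropic connection $\hat\nabla$ on $\F$. Its curvature $\hat R$ at $\hat v$, and the covariant derivatives of anisotropic tensors at $\hat v$, are by definition those of the affine connection $\hat\nabla^U$ at $p$, with $U$ parallel at $p$. These objects are intrinsic to $(\F,\Lambda)$.

\begin{definition}
For $v=X+\hat v$, let the vector $\alpha$, the linear map $S\colon\V_p\to T_p\M$ and the vertical tensor $\hat Q$ be given by
\begin{align*}
\alpha^\bot&=\chi_v\hat v,& g(\alpha,w)&=g(v,\nabla^v_wX),\\
(Su)^\bot&=\chi_vu,& g(Su,w)&=\tfrac12g(\nabla^v_uX,w)+\tfrac12g(\nabla^v_wX,u)-C(u,w,\alpha),
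\end{align*}
\[
g(\hat Q_uw,s)=C(Ss,u,w)-C(Su,w,s)-C(Sw,u,s).
\]
\end{definition}

\begin{lemma}\label{S}
If $U$ is parallel at $p$, $U_p=\hat v$ and $V=X+U$, then $\nabla^v_uV=Su$ for every $u\in\V_p$.
\end{lemma}
\begin{proof}
Since $\dd\sigma(V)$ is constant, \eqref{chi} gives $(\nabla^v_uV)^\bot=\chi_vu$. The one-form $g_V(V,\cdot)|_\F=\frac12\Lambda_{u^i}(U)\dd y^i$ is closed at $p$, because by \eqref{N}
\[
\partial_j\big(\Lambda_{u^i}(U)\big)=\tfrac12(\Lambda_{u^iy^j}+\Lambda_{u^jy^i})-\G(\hat g_{ij})
\]
is symmetric. By \eqref{compat}, this means that $g(\nabla^v_uV,w)$ is symmetric in $u,w$.

Let $\gamma$ be the extremal of $\Lambda$ with $\dot\gamma(0)=\hat v$. Put $Y=X+\dot\gamma$, and let $D$ be the covariant derivative along $\gamma$ with reference vector $Y$. For a compactly supported vertical variation field $W$,
\[
0=\int g_Y(Y,\nabla^Y_WX+DW)=\int\big(g_Y(Y,\nabla^Y_WX)-g_Y(DY,W)\big).
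\]
Moreover, $(DY)^\bot(0)=\chi_X\hat v+\chi_{\hat v}\hat v$ by \eqref{chi}. Hence $DY(0)=\alpha$, and differentiating $g_Y(\partial_i,\partial_j)$ along $\gamma$ gives
\[
\G(\hat g_{ij})=g(\nabla^v_{\hat v}\partial_i,\partial_j)+g(\partial_i,\nabla^v_{\hat v}\partial_j)+2C(\partial_i,\partial_j,\alpha).
\]
On the other hand, $\nabla^v_{\partial_j}V=\nabla^v_{\partial_j}X-N^l_j\partial_l+\nabla^v_{\hat v}\partial_j$. Take the product with $\partial_i$, symmetrize, and use \eqref{N} and the last display. The result is $g(\nabla^v_{\partial_j}V,\partial_i)=g(S\partial_j,\partial_i)$.
\end{proof}

\begin{proposition}[Gauss formula]\label{gformula}
For every admissible $v$ and vertical $W$,
\[
(\nabla^v_uW)^\top=\hat\nabla^{\hat v}_uW+\hat Q_uw.
\]
\end{proposition}
\begin{proof}
Take $V$ as in Lemma \ref{S}. The connection $\nabla'=(\nabla^V)^\top$ on $\F$ is torsion-free, and $(\nabla'_ug_V)(w,s)=2C(w,s,Su)$ at $p$. By the Koszul formula, it differs at $p$ from the Levi-Civita connection of $g_V|_\F$ by $\hat Q$.
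\end{proof}

\section{The fundamental equations}\label{s4}

\begin{theorem}[Gauss equation for an arbitrary flagpole]\label{gauss}
For every admissible $v$,
\begin{equation}\label{G}
(R(u,w)s)^\top=\hat R(u,w)s+\mathcal G(u,w)s-\mathcal G(w,u)s,
\end{equation}
where $\hat R$ is the curvature of the fiber Lagrangian at $\hat v$, and
\[
\mathcal G(u,w)s=\T_u\T_ws+(\hat\nabla_u\hat Q)_ws+\hat Q_u\hat Q_ws-\big(P(w,s,Su)+2C^\sharp(\T_ws,Su)\big)^\top.
\]
\end{theorem}
\begin{proof}
Take $V=X+U$ as in Lemma \ref{S} and extend it arbitrarily off $\F$. Proposition \ref{gformula} applies at every point near $p$, so $\nabla'=(\nabla^V)^\top$ equals $\hat\nabla^U+\hat Q^U$ on $\F$. Its curvature at $p$ is therefore
\[
\hat R(u,w)+(\hat\nabla_u\hat Q)_w-(\hat\nabla_w\hat Q)_u+[\hat Q_u,\hat Q_w].
\]
Let $W,Y$ be vertical extensions of $w,s$. Then $\nabla^V_WY=\nabla'_WY+\T_WY$, and the last term is $g_V$-horizontal. By \eqref{chi} and Lemma \ref{S},
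\[
(\nabla^V_u\nabla^V_WY)^\top=\nabla'_u\nabla'_WY+\T_u\T_ws-2C^\sharp(\T_ws,Su)^\top.
\]
Antisymmetrize in $u,w$ and apply \eqref{RV}.
\end{proof}

\begin{corollary}\label{cases}
If $v$ is vertical, \eqref{G} holds with the Chern curvature $\hat R$ of the fiber and $Su=\T_vu-C^\sharp(u,\T_vv)^\top$. If $v$ is horizontal, it holds with the Riemann curvature $\hat R$ of the pseudo-Riemannian metric $g_X|_\F$ and $Su=\T_uv+\A_vu$.
\end{corollary}
\begin{proof}
In the first case $X=0$, $\Lambda=L|_{T\F}$ and $\alpha=\T_vv$. In the second, $\hat v=0$, and along the zero section $\Lambda$ is constant and $\Lambda_{u^i}=0$. So $G$ and $N$ vanish there, and the zero field is parallel at every point. Moreover, $\alpha=0$ because $L(X)$ is constant. Finally, $g(\nabla^v_uX,w)=g(\T_uv,w)=-g(v,\T_uw)$ by \eqref{chi}, and this is symmetric in $u,w$.
\end{proof}

The vertical case is the Gauss equation of \cite{HJ}. We will also need their dual equation, which we now state. Put $\A'_xy=\A_xy-2C^\sharp(y,\A_xv)^\top$, and let $\tilde Q$ be the anisotropic tensor which vanishes when an argument is vertical and satisfies
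\[
\tilde Q_xy=\big(\A_vC^\sharp(x,y)+C^\sharp(\A_vx,y)+C^\sharp(x,\A_vy)\big)^\bot.
\]
For horizontal $v$, \cite[Theorem 2]{HJ} asserts that
\begin{equation}\label{dual}
(R(x,y)z)^\bot=(\tilde R_{\tilde v}(\tilde x,\tilde y)\tilde z)^*+\mathcal D(x,y)z-\mathcal D(y,x)z,
\end{equation}
where $^*$ is the $g_v$-horizontal lift and
\begin{multline*}
\mathcal D(x,y)z=\A_x\A'_yz-\A_z\A'_xy-\tilde Q_x\tilde Q_yz\\
+\big((\nabla_x\tilde Q)_yz+(\dot\partial_{\A_xv}\tilde Q)_yz-P(y,z,\A_xv)\big)^\bot.
\end{multline*}

Equations \eqref{G} and \eqref{dual} concern the \emph{vertical} and \emph{horizontal blocks} of $R(\cdot,\cdot,\cdot,\cdot)$, where the four arguments are of the same type. The other components will be called \emph{mixed}. To describe them, let
\[
\Phi(e,h,s,z)=g\big((\nabla_e\chi)_hs-(\nabla_h\chi)_es,\,z\big).
\]

\begin{theorem}[Mixed equations]\label{mixed}
For every admissible $v$, all the mixed components are given, up to the antisymmetry in the first two arguments, by
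\begin{align}
R(e,h,s,z)&=\Phi(e,h,s,z),\label{m1}\\
R(e,h,z,s)&=-\Phi(e,h,s,z)-2\cb{e,h}{s,z},\label{m2}\\
R(u,w,x,z)&=\Phi(x,w,u,z)-\Phi(x,u,w,z),\label{m3}\\
R(x,y,s,w)&=\Phi(s,x,w,y)-\Phi(s,y,w,x)+2\cb{s,x}{y,w}-2\cb{s,y}{x,w},\label{m4}\\
R(u,x,c,d)&=\Phi(c,d,u,x)+\cb{c,d}{u,x}-\cb{u,x}{c,d}+\cb{u,d}{x,c}\notag\\
&\quad+\cb{x,c}{u,d}-\cb{u,c}{x,d}-\cb{x,d}{u,c}.\label{m5}
\end{align}
\end{theorem}
\begin{proof}
Identity \eqref{m1} gathers the Codazzi equations of \cite[Corollary 5]{HJ}. To check it, take $\nabla^vV=0$ at $p$ and extensions $H$ of $h$ and $Y$ of $s$, with $Y$ vertical. By \eqref{chi},
\[
(\nabla^V_e\nabla^V_HY)^\bot=((\nabla_e\chi)_hs)^\bot+\chi_{\nabla_eH}s+\chi_e(\nabla_hY)^\top+\chi_h(\nabla_eY)^\top,
\]
and it suffices to antisymmetrize. Then \eqref{m2} follows from \eqref{skew}, and \eqref{m5} from \eqref{pair}. By the Bianchi identity,
\[
R(u,w)x=R(x,w)u-R(x,u)w,\qquad R(x,y)s=R(s,y)x-R(s,x)y.
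\]
Applying \eqref{m1} to the first equality and \eqref{m2} to the second gives \eqref{m3} and \eqref{m4}.
\end{proof}

The tensors $R^\top$ and $R^\bot$ no longer appear, but the right-hand sides still contain $\rho$. At horizontal and vertical flagpoles the system is triangular: one can find first $J$, then $\rho$, and then $R$.

\begin{theorem}[The closed system]\label{closed}
For every admissible $v$,
\begin{equation}\label{rux}
g(\rho(u,x),d)=\Phi(v,d,u,x)+C(Jx,u,d)-C(Ju,x,d)-C(Jd,u,x).
\end{equation}
\begin{enumerate}[(i)]
\item If $v$ is horizontal, then $g(\rho(x,y),z)$ is given by \eqref{dual}, and
\[
g(\rho(e,h),s)=-\Phi(e,h,s,v),\qquad g(\rho(u,w),z)=\Phi(v,w,u,z)-\Phi(v,u,w,z).
\]
Consequently, the whole tensor $R_v$ is determined by the curvature of the base, the curvature of $g_X|_\F$, and the tensors $\T,\A,C,P$ with their first derivatives.
\item If $v$ is vertical, then $g(\rho(u,w),s)$ is given by \eqref{G}, and
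\[
g(\rho(e,h),z)=\Phi(e,h,v,z),\qquad g(\rho(x,y),s)=\Phi(s,y,v,x)-\Phi(s,x,v,y).
\]
Consequently, all of $R_v$ outside the horizontal block is determined by the curvature of the fiber and the tensors $\T,\A,C,P$ with their first derivatives.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $c=v$ in \eqref{m5} to get \eqref{rux}. The displayed formulas in (i) are \eqref{m2} with $z=v$ and \eqref{m3} with $x=v$. Those in (ii) are \eqref{m1} with $s=v$ and \eqref{m4} with $w=v$, where we use $R(x,y,v,s)=-R(x,y,s,v)$.

In case (i), we obtain $g(Je,s)=-\Phi(e,v,s,v)$, while $g(Jx,z)$ is given by \eqref{dual}. In case (ii), we obtain $g(Je,z)=\Phi(e,v,v,z)$, while $g(Ju,s)$ is given by \eqref{G}. As $J$ is self-adjoint, it is determined in both cases. Now \eqref{rux} and the formulas in (i) or (ii) give every component of $\rho$, and Theorem \ref{mixed} gives every mixed component of $R$. The blocks are given by Corollary \ref{cases} and, in case (i), by \eqref{dual}.
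\end{proof}

The restrictions on the flagpole which remain are unavoidable, even for Finsler metrics.

\begin{theorem}\label{sharp}
Consider the projection $\R^m\times\R^r\to\R^m$ and a vector $v\ne0$ at the origin.
\begin{enumerate}[(i)]
\item If $v\notin\R^m\times0$, every algebraic curvature tensor on $\R^m$ is the horizontal block of $R_v$ for some Finsler submersion with Euclidean base and fibers, whose metric is Euclidean at all points of $\F_0$, and for which $\T,\A,C,P$ vanish near $v$.
\item If $v\notin0\times\R^r$, every algebraic curvature tensor on $\R^r$ is the vertical block of $R_v$ for some Finsler submersion with Euclidean base and fibers for which $\T,\A,C,P$ vanish near $v$.
\item For $m=r=1$ there are Finsler submersions $L_t$, $t\in\R$, with the same base, the same fibers and the same metric at all points of $\F_0$, and an oblique $v$ near which $\T,\A,\nabla C,P$ vanish, such that $R_v(x,u)u=-tu$ for fixed non-zero $x,u$.
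\end{enumerate}
\end{theorem}

Thus there is no dual Gauss equation at non-horizontal flagpoles, the fiber Lagrangian cannot be replaced by the metric of the fiber in Theorem \ref{gauss}, and $\rho$ cannot be eliminated in general from Theorem \ref{mixed}.

\begin{proof}
For (i), let $k$ be a symmetric tensor on $\R^m$, with zero $1$-jet at the origin, whose sum with the Euclidean metric has the given curvature there. After a cut-off, $k$ is as small as we wish. Let $\kappa$ be a smooth $0$-homogeneous function, equal to $1$ near $v$ and to $0$ near $\R^m\times0$. Then
\[
L(e)=|e|^2+\kappa(e)\,k(e_1,e_1),\qquad e=(e_1,e_2),
\]
is a Finsler metric. For (ii), exchange the two factors. In both cases the added term vanishes on $0\times\R^r$, and it vanishes together with its differential on $\R^m\times0$. So the fibers, the horizontal vectors and their lengths are the Euclidean ones. Near $v$, the metric is a Riemannian product, which proves the claims.

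For (iii), use coordinates $(q,y)$ and take $v=(1,1)$. The function $(\dot q^2/\dot y)^2$ has positive definite Hessian at $v$. Gluing it to its osculating quadratic form, we get a constant Finsler metric $L_0$ which agrees with it near $v$. The projection is a Finsler submersion for the quotient norm, and $v$ is oblique. Let $\kappa$ be $1$ near $v$ and $0$ near the horizontal and vertical directions. Put
\[
L_t=\big(1+\kappa\,(e^{2f}-1)\big)L_0,
\]
where $f$ is $tqy$ times a cut-off function with small enough support. Near $v$ we have $F_t=e^f\dot q^2/\dot y$. This function is preserved by the torsion-free affine connection whose only non-zero Christoffel symbols are $\Gamma^q_{qq}=f_q/2$ and $\Gamma^y_{yy}=-f_y$, which is therefore the Chern connection near $v$. Hence $P=0$ and $\nabla C=0$, and $\chi=0$ because the vertical line field is parallel. Finally, $R(\partial_q^\bot,\partial_y)\partial_y=-f_{qy}\partial_y=-t\partial_y$ at the origin.
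\end{proof}

\section{Totally geodesic fibers}\label{s5}

From now on all metrics are Finsler. Let $\hat F$ be a smooth family of metrics on the fibers of a submersion $\sigma\colon\M\to\B$. Let $\hat H$ be the dual norm on $\V^*$ and $E=\frac12\hat H^2$. We use adapted coordinates $(q^a,y^i)$ on $\M$ and momenta $\eta_i$ on $\V^*$.

\begin{definition}
A \emph{coupling} is a one-form $\vartheta$ on $\V^*\setminus0$, positively homogeneous of degree one, whose restriction to each $T^*\F_q\setminus0$ is the Liouville form. In coordinates, $\vartheta=\eta_i\dd y^i+\theta_a\dd q^a$, so a coupling is also a homogeneous section of $T^*\M\to\V^*$ over $\V^*\setminus0$.
\end{definition}

The $\dd\vartheta$-orthogonal complement of the fibers of $\V^*\setminus0\to\B$ is an Ehresmann connection, spanned by
\[
D_a=\partial_a-\frac{\partial\theta_a}{\partial\eta_i}\frac{\partial}{\partial y^i}+\frac{\partial\theta_a}{\partial y^i}\frac{\partial}{\partial\eta_i}.
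\]
By homogeneity $\vartheta(D_a)=0$. So, by Cartan's formula, parallel transport preserves the Liouville forms of the fibers. We call $\vartheta$ \emph{conservative} if
\begin{equation}\label{cons}
D_aE=\partial_aE+\dot\theta_a=0,
\end{equation}
where the dot is the derivative along the geodesic flow of the fiber. This equation is affine in $\theta$, so conservative couplings can be glued with a partition of unity on $\B$.

A Finsler metric on $\M$ which induces $\hat F$ has a \emph{canonical coupling}, given by the covectors $g_v(v,\cdot)$ with $v$ vertical.

\begin{proposition}\label{energy}
The canonical coupling satisfies $D_aE=g_v(\T^v_vv,\partial_a)$. In particular, the fibers are totally geodesic if and only if it is conservative.
\end{proposition}
\begin{proof}
Along any regular curve with velocity $v$ and covariant acceleration $\nabla_vv$,
\[
\tfrac12\big(\tfrac{\dd}{\dd t}L_{\dot q^a}-L_{q^a}\big)=g_v(\nabla_vv,\partial_a),
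\]
and likewise for $y^i$. For a geodesic of a fiber, the equations in $y^i$ show that $\nabla_vv$ is $g_v$-horizontal, so it equals $\T_vv$. Moreover, $\frac12L_{\dot q^a}=\theta_a$, and $-\frac12L_{q^a}=\partial_aE$ by Legendre duality.
\end{proof}

\begin{lemma}\label{pull}
Let $\mathcal N$ be a Finsler manifold of the dimension of the fibers, with energy $E_{\mathcal N}$ and Liouville form $\vartheta_{\mathcal N}$. Let $\Psi\colon\V^*\setminus0\to T^*\mathcal N\setminus0$ be smooth and homogeneous. If $\Psi^*\vartheta_{\mathcal N}$ is a coupling and $E=E_{\mathcal N}\circ\Psi$, then this coupling is conservative.
\end{lemma}
\begin{proof}
On each fiber $\Psi$ is symplectic, hence a local diffeomorphism. So $\ker\dd\Psi$ is a $\dd\vartheta$-orthogonal complement of the fibers. It is therefore the connection, and it annihilates $E$.
\end{proof}

The following lemma realizes a coupling by a metric. It requires no bound on the derivatives of $\theta$, which will be essential in Theorem \ref{escape}.

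\begin{lemma}\label{realize}
Fix a linear complement $\mathcal H$ of $\V$, and write covectors on $\M$ accordingly as $(\xi,\eta)\in\sigma^*T^*\B\oplus\V^*$. Let $\tilde F$ be a metric on $\B$ with dual norm $\tilde H$. Let $\eta\mapsto(\theta(\eta),\eta)$ be a coupling with $\tilde H(\theta(\eta))\le c\hat H(\eta)$ for a constant $c<1$.

Then there is a metric $F$ on $\M$ making $\sigma$ a Finsler submersion onto $(\B,\tilde F)$, with horizontal vectors $\mathcal H\setminus0$, fiber metrics $\hat F$ and this canonical coupling. Its dual norm satisfies $H\le\tilde H(\xi)+\sqrt2\hat H(\eta)$. It is reversible if $\tilde F$ and $\hat F$ are reversible and $\theta$ is odd.
\end{lemma}
\begin{proof}
Fix $\nu\in(1,2]$ with $\nu c^2<1$. Let $\mathfrak m$ be a regularized maximum: a smooth, positive, convex, $1$-homogeneous function on $(0,\infty)^2$, non-decreasing in each variable, which equals the larger variable when their ratio lies outside $(\nu^{-1},\nu)$. With auxiliary Euclidean norms and positive smooth functions $k,\varepsilon$ on $\M$, put
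\[
h_1=\hat H(\eta)^2+k|\xi-\theta(\eta)|^2,\qquad h_2=\tilde H(\xi)^2+\varepsilon|\eta|^2.
\]
On the cone $\Omega=\{\eta\neq0,\ \tilde H(\xi)\le3\hat H(\eta)\}$, the Hessian of $h_1$ is
\[
\operatorname{Hess}\hat H^2+2k|\dd\xi-\dd\theta|^2+O(k)|\dd\eta|^2.
\]
Choose $k$ so small that it is positive definite and $h_1\le2\hat H^2$ on $\Omega$. Choose $\varepsilon$ so small that $\nu(c^2\hat H^2+\varepsilon|\eta|^2)<\hat H^2$. Both choices are possible locally on $\M$, hence globally.

Then $h_1>\nu h_2$ near $\xi=\theta(\eta)$ and near $\xi=0$. Also $h_2\ge\nu h_1$ on the part of $\Omega$ where $\tilde H(\xi)\ge2\hat H(\eta)$. Define $H^2=\mathfrak m(h_1,h_2)$ on $\Omega$ and $H^2=h_2$ outside. This function is smooth off the zero section, since $h_2$ is smooth for $\xi\ne0$. Its Hessian is positive definite, by convexity and monotonicity of $\mathfrak m$. Let $F$ be its dual.

Near $\eta=0$ we have $H^2=h_2$. So the covectors $(\xi,0)$ correspond to the vectors of $\mathcal H$, which are thus the horizontal vectors and have the length of their projections. Near $\xi=\theta(\eta)$ we have $H^2=h_1$, and on this graph
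\[
H=\hat H,\qquad\partial_\xi H^2=0,\qquad\partial_\eta H^2=\partial_\eta\hat H^2.
\]
So $(\theta(\eta),\eta)$ corresponds to the vertical vector which is $\hat F$-dual to $\eta$, and $F=\hat F$ on $\V$. Finally, $H(\xi,\eta)\le H(\xi,0)+H(0,\eta)$ gives the bound, and under the symmetry hypotheses $h_1$ and $h_2$ are even.
\end{proof}

\begin{theorem}[Hermann--Vilms theorem for Finsler submersions]\label{hermann}
Let $\sigma\colon\M\to\B$ be a proper surjective submersion onto a connected manifold, and let $\hat F$ be a smooth family of Finsler metrics on its fibers. The following are equivalent:
\begin{enumerate}[(i)]
\item there are metrics on $\M$ and $\B$ for which $\sigma$ is a Finsler submersion with totally geodesic fibers and fiber metrics $\hat F$,
\item the bundle $\{\hat H=1\}\to\B$ has local trivializations which preserve the contact forms of the unit cotangent bundles of the fibers,
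\item $\hat F$ admits a conservative coupling.
\end{enumerate}
In this case, any two fibers have geodesic flows conjugate by a diffeomorphism which preserves time and the contact form. The metric on $\B$ can be chosen in any conformal class, and the metric on $\M$ can be chosen reversible if this class and $\hat F$ are.
\end{theorem}
\begin{proof}
Proposition \ref{energy} shows that (i) implies (iii).

Assume (iii). The connection is tangent to $\{\hat H=1\}$, which is proper over $\B$. So parallel transport is globally defined, and it preserves the contact forms. Transport along the radii of a coordinate ball gives (ii). The geodesic flow is the Reeb flow, which proves the statement on conjugacy.

Assume (ii). Extending the trivializations by homogeneity, we get conservative couplings over small open sets from Lemma \ref{pull}. Gluing them gives (iii).

Finally, assume (iii), and fix $\mathcal H$ and a metric $\tilde F$ on $\B$. By properness, we achieve $\tilde H(\theta)\le\frac12\hat H$ after multiplying $\tilde F$ by a large positive function. Lemma \ref{realize} and Proposition \ref{energy} give (i). If $\hat F$ is reversible, then $-\theta(-\eta)$ also solves \eqref{cons}, so we may first replace $\theta$ by its odd part.
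\end{proof}

In particular, compact totally geodesic fibers have the same length spectrum, Holmes--Thompson volume and topological entropy.

\begin{remark}
Horizontal regularity \cite[Definition 10]{HJ} asks that $(\nabla^v_vX^\top)^\top=0$ for all vertical $v$ and projectable horizontal $X$. If the fibers are totally geodesic, the derivative of $L(v)$ under the flow of $X$ is $2g_v(v,\nabla^v_vX)=2\frac{\dd}{\dd t}g_v(v,X)$, taken along the geodesic with velocity $v$. So horizontal transport is isometric exactly when all the functions $g_v(v,X)=g_v(v,X^\top)$ are first integrals in the fibers. Horizontal regularity is a sufficient condition for this.
\end{remark}

\begin{theorem}\label{twistor}
There are reversible metrics making the twistor fibration $\mathbb{CP}^3\to S^4$ a Finsler submersion with totally geodesic Riemannian fibers which are not all isometric. Moreover, for some fiber $\F_q$ the fibration is not associated with any principal bundle with group $\operatorname{Isom}(\F_q)$.
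\end{theorem}
\begin{proof}
For $|s|<1$, consider Zoll's metrics \cite[Chapter 4]{Bes} on $S^2$,
\[
g_s=a^2\dd r^2+\sin^2r\,\dd\varphi^2,\qquad a=1+s\cos r\sin^2r.
\]
The function $z=\eta_r\sin r/a$ is smooth on $T^*S^2$ and satisfies $z^2=2E\sin^2r-\eta_\varphi^2$. Since $E$ and $\eta_\varphi$ are first integrals and $\dot r=\eta_r/a^2$, the function $\theta=z^3/(6E)$ satisfies
\[
\dot\theta=z\,\dot r\sin r\cos r=\eta_r^2\cos r\sin^2r/a^3=-\partial_sE.
\]
So the family $g_s$ has a conservative coupling.

Give the fibers of the twistor fibration their round metrics, and trivialize it isometrically over a ball. There, replace the round metric by $g_{s(q)}$, where $s(q)$ is a bump function. Conservative couplings exist locally, hence globally, and Theorem \ref{hermann} applies.

The curvature of $g_s$ at the poles is $1\pm2s$. So for $s\ne0$ it is not round, and its isometry group is a compact Lie group of dimension one. Such a group has $\pi_3=0$, so its principal bundles over $S^4$ are trivial. But $\mathbb{CP}^3$ is not diffeomorphic to $S^2\times S^4$.
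\end{proof}

We turn to fibers which need not be compact. Let $d_q$ be the intrinsic distance of $\F_q$.

\begin{theorem}\label{additive}
Let $\sigma$ be a Finsler submersion with totally geodesic fibers and with $\M$ complete and reversible. Let $h\colon\F_{\gamma(0)}\to\F_{\gamma(1)}$ be the horizontal transport along a regular curve $\gamma$ of length $\ell$. Then, for $p,p'$ in the same component of $\F_{\gamma(0)}$,
\[
|d_{\gamma(1)}(h(p),h(p'))-d_{\gamma(0)}(p,p')|\le2\ell.
\]
The constant $2$ is optimal.
\end{theorem}
\begin{proof}
Horizontal lifts have the speed of $\gamma$. So the transports $h_t$ up to time $t$ are globally defined diffeomorphisms, inverted by transport along the reversed curve. Let $p\neq p'$ and $f(t)=d_{\gamma(t)}(h_t(p),h_t(p'))$.

The fibers are complete, so $f(t_0)$ is the length of a unit speed geodesic $\beta$ of the fiber, which is also a geodesic of $\M$. The variation $h_th_{t_0}^{-1}\circ\beta$ has a horizontal variation field $X$. Its first variation of length is the difference of the values of $g_{\dot\beta}(\dot\beta,X)$ at the endpoints. Since $|g_{\dot\beta}(\dot\beta,X)|\le F(X)=\tilde F(\dot\gamma(t_0))$,
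\[
f(t)\le f(t_0)+2\tilde F(\dot\gamma(t_0))|t-t_0|+o(|t-t_0|).
\]
Also, $f$ is lower semicontinuous, because geodesics of bounded length with convergent initial points subconverge in $\M$. Hence $f$ is continuous and $f(1)-f(0)\le2\ell$. Reversing $\gamma$ gives the other inequality.

For optimality, take $\M=\R^2$ with Euclidean base and fibers and the conservative coupling $\eta\,\dd y$. Let $\mathcal H$ be spanned by $\partial_q+w(y)\partial_y$, where $|w|\le c<1$ and $w=\pm c$ for $\pm y\ge1$. In this splitting $\theta=w\eta$, so Lemma \ref{realize} gives a reversible metric, which is complete by the bound on $H$. Transport along $[0,\ell]$ increases the distance between $y=-1$ and $y=1$ by $2c\ell$.
\end{proof}

Unlike in Riemannian geometry, completeness cannot replace properness in Theorem \ref{hermann}. A thin region of phase space can escape to infinity in finite time, taking the closed geodesics with it.

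\begin{theorem}\label{escape}
There is a complete reversible Finsler metric on $\R\times(\R\times S^1)$ for which the projection onto the Euclidean line is a Finsler submersion with totally geodesic fibers, such that $\F_q$ has closed geodesics for every $q\neq0$ and $\F_0$ has none.
\end{theorem}
\begin{proof}
We use coordinates $(t,\varphi)$ on the fiber, with momenta $(\eta,\mu)$.

\emph{Step 1: a generating function.} Let $\psi$ be smooth, with $\psi=0$ on $(-\infty,0]$, $0\le\psi'\le1$ and $\psi'=1$ on $[1,\infty)$. For $0\le\lambda\le\infty$, put
\[
K(t,\lambda)=\psi(t-\lambda)-\log(1+e^{-t}),\qquad m=\partial_tK>0.
\]
The $\lambda$-derivatives of $K$ and $m$ are bounded and vanish for $t\le\lambda$. If $\lambda\le n$, then $c_n\le m\le2$, where $c_n=(1+e^{n+1})^{-1}$.

For $n\ge1$, choose even smooth functions $\beta_n,\kappa_n\colon\R\to[0,1]$ as follows. We take $\beta_n(q)=1$ for $|q|\le1/(n+1)$ and $\beta_n(q)=0$ for $|q|\ge1/n$. We take $\kappa_n$ supported in $(-\delta_n,\delta_n)$, equal to $1$ near $0$ and near the support of $\kappa_{n+1}$, and such that
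\[
|r\kappa_n'(r)|+|r^2\kappa_n''(r)|\le\varepsilon_n.
\]
Here $\delta_n\max|\beta_n'|\le\frac14$, and $\varepsilon_n$ is a small fixed multiple of $c_n$. Such $\kappa_n$ are obtained inductively as slowly varying functions of $\log|r|$. Note that $\delta_n<1$ and $\delta_n\to0$.

The function $\lambda(q,r)=\sum_n\beta_n(q)\kappa_n(r)$ is smooth away from $(0,0)$ and tends to $\infty$ there. So $K(t,\lambda(q,r))$ is smooth everywhere. For $(\zeta,\mu)\ne0$, put $r=\zeta/\mu$ and
\[
\Sigma(q,t,\zeta,\mu)=\zeta K(t,\lambda(q,r)),
\]
with $\lambda=0$ when $\mu=0$. This function is smooth, odd and $1$-homogeneous in $(\zeta,\mu)$. Set
\[
\eta=\Sigma_t=\zeta m,\qquad\tau=\Sigma_\zeta=K+r\lambda_rK_\lambda,\qquad\varphi'=\varphi+\Sigma_\mu.
\]

Let $Z_n$ be the set where $\beta_n(q)\ne0$, $r\in\operatorname{supp}\kappa_n'$ and $t\ge n-1$. Outside these sets, $K$ and $m$ are locally independent of $r$. On $Z_n$ we have $\lambda=n-1+\beta_n\kappa_n$, and, normalizing $\mu=1$,
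\begin{equation}\label{Zn}
\eta_r=m+O(\varepsilon_n),\qquad r\eta_{rr}=O(\varepsilon_n),\qquad\tau\ge-\tau_n,
\end{equation}
with absolute implied constants, where $\tau_n=\log(1+e^{1-n})+\varepsilon_n\to0$. In particular, $(\zeta,\mu)\mapsto(\eta,\mu)$ is a diffeomorphism of $\R^2\setminus0$ for each $(q,t)$. We thus have a smooth homogeneous map
\[
\Psi(q,t,\varphi,\eta,\mu)=(\tau,\varphi',\zeta,\mu)
\]
to the slit cotangent bundle of $\mathcal N=\R\times S^1$. By Euler's identity for $\Sigma$,
\begin{equation}\label{gen}
\Psi^*(\zeta\,\dd\tau+\mu\,\dd\varphi')=\eta\,\dd t+\mu\,\dd\varphi+\Sigma_q\,\dd q.
\end{equation}

\emph{Step 2: the metrics of the fibers.} Let $W\colon\R\to[0,\frac12]$ be smooth, with $W'<0$ on $(-\infty,0)$ and $W=0$ on $[0,\infty)$. Put
\[
2E_{\mathcal N}=\zeta^2+(1-W(\tau))\mu^2,\qquad E=E_{\mathcal N}\circ\Psi.
\]
We claim that $W$ can be chosen so that $E$ has positive definite Hessian in $(\eta,\mu)$. Outside the sets $Z_n$, it is locally a positive definite quadratic form. On $Z_n$, as $E$ is even, it suffices to check that
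\[
f(\eta)=2E(\eta,1)=1+r^2-W(\tau)
\]
satisfies $2ff''-f'^2>0$. If $W$ is replaced by $0$, this expression is
\[
4\big(\eta_r-(1+r^2)r\eta_{rr}\big)\big/\eta_r^3,
\]
which by \eqref{Zn} has a positive lower bound on $Z_n$. On $Z_n$, the variable $r$ stays away from $0$, so the first two $\eta$-derivatives of $r$ and $\tau$ are bounded. Hence there are constants $w_n>0$ such that the claim holds whenever
\[
|W|+|W'|+|W''|\le w_n\quad\text{on }[-\tau_n,\infty),\text{ for all }n.
\]
Take $W(\tau)=\sum_{j\geq1}a_jW_0(\tau+1/j)$, where $W_0=e^{1/\tau}$ for $\tau<0$ and $W_0=0$ otherwise. Each summand is non-zero on only finitely many of the intervals $[-\tau_n,\infty)$. So sufficiently small $a_j>0$ meet all the conditions, and $\hat H=\sqrt{2E}$ defines reversible Finsler metrics on the fibers.

\emph{Step 3: the ambient metric.} By \eqref{gen} and Lemma \ref{pull}, the odd function
\[
\theta=\Sigma_q=\zeta K_\lambda\sum_n\beta_n'(q)\kappa_n(r)
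\]
defines a conservative coupling. At most one $\beta_n'(q)$ is non-zero, so $|\theta|\le|\mu|/4\le\hat H/2$. Lemma \ref{realize}, with the product splitting, and Proposition \ref{energy} give a reversible Finsler submersion with totally geodesic fibers. Since $\hat H(\eta,0)\le|\eta|/c_0$ and $\hat H(0,\mu)\le|\mu|$, the norm $H$ is at most a constant multiple of the flat dual norm. So $F$ is complete.

\emph{Step 4: closed geodesics.} The map $\Psi$ sends the geodesic flow of each fiber to that of $\mathcal N$. So along a geodesic,
\[
\dot\tau=\zeta,\qquad\dot\zeta=\tfrac12\mu^2W'(\tau)\le0.
\]
On a closed geodesic $\zeta$ must be constant, and hence zero. Then $\mu\ne0$ and $W'(\tau)=0$, so $\tau\ge0$. But $q=\zeta=0$ gives $\lambda=\infty$ and $\tau=-\log(1+e^{-t})<0$. Thus $\F_0$ has no closed geodesics.

If $q\neq0$, then $\lambda(q,0)<\infty$, so $K(t,\lambda(q,0))>0$ for large $t$. For such $t$ and small $\eta/\mu$ we have $2E=\eta^2/m^2+\mu^2$, and the circles with constant $t$ are closed geodesics.
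\end{proof}

\begin{remark}
The bundle in Theorem \ref{twistor} does admit another metric for which it is a Riemannian submersion with totally geodesic fibers. We do not know whether this is true of every bundle satisfying the conditions of Theorem \ref{hermann}.
\end{remark}

\end{document}
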